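\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Endpoint regularity for the porous medium equation]{Weak-type endpoint regularity in time and space\\ for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For sign-changing solutions of the porous medium equation with integrable initial datum and forcing, the time derivative of $u$ and the Hessian of $|u|^{m-1}u$ are shown to obey the weak-type $(1,1)$ estimate known from the heat equation. As a consequence, the critical fractional derivatives of $u$ and of its powers lie in weak $L^p$. The mixed Sobolev spaces that contain all solutions are determined exactly, locally and globally, including every borderline case.
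\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the borderline regularity of solutions to
\begin{equation}\label{pme}
\left\{\begin{aligned}
\cL u:=\partial_tu-\Delta u^{[m]}&=S&&\text{in }(0,T)\times\R^d,\\
u(0)&=u_0&&\text{in }\R^d,
\end{aligned}\right.
\end{equation}
where $m>1$, $u^{[\mu]}:=|u|^\mu\sgn u$, and $u_0$ and $S$ are integrable functions of arbitrary sign. Throughout, $u$ is the entropy solution, extended by zero to $t\notin[0,T]$, and
\[
M:=\|u_0\|_{L^1_x}+\|S\|_{L^1_{t,x}}.
\]

Gess, Sauer and Tadmor \cite[Theorem 1.1]{GST} proved that $u\in W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))$ for $p\in(1,m]$, $\sigma_t\in[0,\kappa_t)\cup\{0\}$ and $\sigma_x\in[0,\kappa_x)$. Here $\kappa_t,\kappa_x$ are the case $\mu=1$ of
\begin{equation}\label{kappa}
\kappa_t:=\frac{m-\mu p}{p(m-1)},\qquad \kappa_x:=\frac{2(\mu p-1)}{p(m-1)}.
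\end{equation}
On bounded sets they also allow $p=1$ and any integrability $q\le p$, with the same strict inequalities. Three questions remain. First, the limit $p=1$ corresponds to a full derivative of $u$ in time, or two derivatives of $u^{[m]}$ in space. For the heat equation these satisfy the weak-type estimate of Calder\'on and Zygmund; does it survive the degeneracy? Second, by \cite[Lemma 3.1]{GST}, an estimate for $u^{[\mu]}$ that respects the scalings of \eqref{pme} has to be of the orders \eqref{kappa}; is there one? Third, which Sobolev spaces contain all solutions? We answer the three questions.

The first main result is the weak-type $(1,1)$ estimate. As in the linear case, distributional derivatives of this order need not be functions, so derivatives of $u$ are understood as approximate derivatives. We write $\delta_s$ for the first difference in $t$ and $\delta_h^2$ for the centred second difference in $x$.

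\begin{thm}\label{thm:weak}
There is a constant $C=C(m,d)$ such that the following holds for all $u_0\in L^1(\R^d)$ and $S\in L^1((0,T)\times\R^d)$.
\begin{enumerate}
\item The derivatives $\partial_tu$, $D^2u^{[m]}$ and $\nabla u^{[m/2]}$ exist almost everywhere, and
\begin{equation}\label{weak}
\|\partial_tu\|_{L^{1,\infty}_{t,x}}+\|D^2u^{[m]}\|_{L^{1,\infty}_{t,x}}+\|\nabla u^{[m/2]}\|_{L^{2,\infty}_{t,x}}^2\le CM.
\end{equation}
\item There is $H:\R^{1+d}\to[0,\infty]$ with $\|H\|_{L^{1,\infty}}\le CM$ such that, for all $(t,x)$ and $s,h\ne0$,
\begin{align}
|\delta_su(t,x)|&\le|s|\big(H(t,x)+H(t+s,x)\big),\label{H1}\\
|u^{[m/2]}(t,x+h)-u^{[m/2]}(t,x)|^2&\le|h|^2\big(H(t,x)+H(t,x+h)\big),\label{H2}\\
|\delta^2_hu^{[m]}(t,x)|&\le|h|^2\big(H(t,x-h)+H(t,x)+H(t,x+h)\big).\label{H3}
\end{align}
\end{enumerate}
\end{thm}

None of the spaces in \eqref{weak} can be replaced by a Lorentz space with finite second index, see Lemma \ref{lem:BB}. The second main result is the scale-invariant estimate at the critical orders.

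\begin{thm}\label{thm:crit}
Let $\mu>0$ and $p\in(1,\infty)$ satisfy $1<\mu p\le m$, and let $\kappa_t,\kappa_x$ be given by \eqref{kappa}. Then
\[
\big\||D_t|^{\kappa_t}|D_x|^{\kappa_x}u^{[\mu]}\big\|^p_{L^{p,\infty}(\R^{1+d})}\le C(m,d,\mu,p)\,M.
\]
\end{thm}

The third main result is the exact Sobolev range. It involves the conditions
\begin{align}
d\mu+(d(m-1)+2)\sigma_t+\sigma_x&<\frac{dm+2}{q},\label{condB}\\
\sigma_t+\frac m2\,\sigma_x&\le\mu,\label{condL}\\
\sigma_x&\le\frac{2(\mu q-1)}{q(m-1)}.\label{condG}
\end{align}

\begin{thm}\label{thm:range}
Let $\mu>0$, $q\in[1,\infty)$, $\sigma_t,\sigma_x\ge0$, and let $\cO\subset\R^d$ be a ball.
\begin{enumerate}
\item We have $u^{[\mu]}\in W^{\sigma_t,q}(0,T;W^{\sigma_x,q}(\R^d))$ for all integrable $u_0,S$ if and only if \eqref{condB} and \eqref{condG} hold.
\item We have $u^{[\mu]}\in W^{\sigma_t,q}(0,T;W^{\sigma_x,q}(\cO))$ for all integrable $u_0,S$ if and only if \eqref{condB} and \eqref{condL} hold.
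\end{enumerate}
In both cases the norm is at most $C(1+M)^\mu$, with $C$ independent of $u_0$ and $S$.
\end{thm}

For $\mu=1$ and $(\sigma_t,\sigma_x)=(\kappa_t,\kappa_x)$, the left-hand side of \eqref{condB} equals $(dm+2)/p$. Condition \eqref{condL} is then an equality, and so is \eqref{condG} if $q=p$. Hence the loss of derivatives in \cite[Theorem 1.1]{GST} can be removed at all points but one.

\begin{cor}\label{cor:main}
Let $p\in[1,m]$, and let $\kappa_t,\kappa_x$ be given by \eqref{kappa} with $\mu=1$.
\begin{enumerate}
\item We have $u\in W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))$ for all $(\sigma_t,\sigma_x)\in[0,\kappa_t]\times[0,\kappa_x]$ other than $(\kappa_t,\kappa_x)$.
\item We have $u\in W^{\kappa_t,q}(0,T;W^{\kappa_x,q}(\cO))$ for all $q\in[1,p)$, but in general not for $q=p$.
\end{enumerate}
\end{cor}

The proofs do not use singular moments of the kinetic measure. For every $\lambda>0$ we construct a non-negative solution with forcing bounded by $\lambda$ that \emph{coincides} with $u_+$ outside a set of measure $2M/\lambda$. This is a nonlinear Calder\'on--Zygmund decomposition, and it also removes the change of sign. For non-negative solutions $w$ with bounded forcing we prove a reverse H\"older inequality for $|\nabla w^{m/2}|^2$, based on the porosity of the sets where $w$ is much smaller than its surroundings. Comparing the decompositions at different heights $\lambda$ turns this inequality into a weak-type bound. An averaging lemma then passes from $\nabla w^{m/2}$ to $\partial_tw$ and $D^2w^m$.

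\textbf{Comments on the literature:} Spatial Sobolev regularity for \eqref{pme} was developed by Ebmeyer \cite{Ebm}, Tadmor and Tao \cite{TT} and Gess \cite{Ges}. The last of these works includes Nikol'ski\u{\i} estimates of order $\frac2{m+\gamma}$ for $m\ge2$ and data in $L^1\cap L^{1+\gamma}$. The space-time estimates of \cite{GST} were extended to stochastic equations in \cite{BGW} and to nonlocal equations in \cite{GS}. For $\mu=1$, much of the interior of the range in Theorem \ref{thm:range} can be reached by interpolating \cite{GST} with $L^r$-bounds. The contribution here lies in the borderline cases and the mixed regularity of powers. For $S=0$ one has $\|\partial_tu(t)\|_{L^1}\lesssim M/t$ by \cite{AB,BeC}, but that argument does not cover integrable forcing. We do not know of an earlier proof of \eqref{weak}.

For linear elliptic equations, pointwise estimates like those in Theorem \ref{thm:weak}(ii) go back to Haj\l asz, see Ambrosio, Ponce and Rodiac \cite{APR}. Second-order weak-$L^1$ estimates for nonlinear elliptic equations with measure data were recently obtained by De Filippis, Kuusi and Mingione \cite{DKM}.

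Several ideas are borrowed. Ouyang, Spector and Stockdale \cite{OSS} replaced the Calder\'on--Zygmund decomposition by an obstacle problem in order to treat Riesz transforms, see also \cite{BSD}. Lemma \ref{lem:trunc} is a nonlinear parabolic version of this device, and rests on an $L^1$-estimate of Brezis--Strauss type \cite{BS}. Reverse H\"older inequalities for the gradients of other powers of solutions are due to \cite{GiS,BDKS}. The selection of a point in Lemma \ref{lem:pos} follows Krylov and Safonov \cite{KS}. The gain of summability in Lemma \ref{lem:diff} is in the spirit of Mironescu's theorem on powers of Sobolev functions \cite{Mir}.

\textbf{Structure of this work:} Section \ref{sec:prelim} fixes notation. Section \ref{sec:opt} contains the counterexamples. In Section \ref{sec:bdd} we study non-negative solutions with bounded forcing, and in Section \ref{sec:app} we deduce the main results. The classical facts \textup{(A1)--(A4)} that we use are stated in Appendix \ref{app}.

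\section{Notation, Scaling and Function Spaces}\label{sec:prelim}

Points of $\R^{1+d}$ are denoted by $z=(t,x)$. Implicit constants may depend on $m$, $d$ and the exponents under consideration. In the context of Theorem \ref{thm:range} they may also depend on $T$ and $\cO$. For $U,\ell>0$, the rescaling
\begin{equation}\label{scale}
u\mapsto U^{-1}u(t_0+\ell^2U^{1-m}t,\,x_0+\ell x)
\end{equation}
multiplies each of $\cL u$, $\partial_tu$, $D^2u^{[m]}$ and $|\nabla u^{[m/2]}|^2$ by $\ell^2U^{-m}$. The choice $U=r^2$, $\ell=r^m$ leaves them unchanged and maps the cylinder
\[
Q_r(z_0):=(t_0-r^2,t_0+r^2)\times B_{r^m}(x_0)
\]
to $Q_1:=Q_1(0)$. These cylinders are the balls of the metric $\varrho(z,z_0):=\max\{|t-t_0|^{1/2},|x-x_0|^{1/m}\}$, and $|Q_r|=r^D|Q_1|$ with $D:=2+md$.

The Hardy--Littlewood maximal operators $\cM_t$ and $\cM_x$ in the respective variables are bounded on the Lorentz spaces $L^{p,r}(\R^{1+d})$ for $1<p<\infty$. We use Kolmogorov's inequality
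\begin{equation}\label{kolm}
\int_E|F|^\theta\lesssim\|F\|_{L^{1,\infty}}^\theta|E|^{1-\theta},\qquad0\le\theta<1.
\end{equation}

The spaces $W^{\sigma,q}$ are the Sobolev--Slobodecki\u{\i} spaces. We write $[f]_{I\times B}$ for the top-order seminorm of $W^{\sigma_t,q}(I;W^{\sigma_x,q}(B))$. Its $q$-th power is superadditive over disjoint product sets.

Given $\sigma=(\sigma_t,\sigma_x)$, let $\delta:=\delta_s\delta_h^2$, and let $X=X(z,s,h)$ be the set of points at which $\delta f(z)$ evaluates $f$. \emph{If $\sigma_t=0$, we omit $\delta_s$ together with all terms, integrals and sums that refer to $s$; likewise for $h$ if $\sigma_x=0$.} For $B$ a ball or $B=\R^d$ we set
\[
N_\sigma(f;B):=\iiint1_{\{X\subset(0,T)\times B\}}\frac{|\delta f(z)|^q}{|s|^{1+q\sigma_t}|h|^{d+q\sigma_x}}\dd z\dd s\dd h.
\]
If $\sigma_t<1$ and $q\sigma_x<2$, then
\begin{equation}\label{norm}
\|f\|^q_{W^{\sigma_t,q}(0,T;W^{\sigma_x,q}(B))}\lesssim\sum_{\sigma'\in\{0,\sigma_t\}\times\{0,\sigma_x\}}N_{\sigma'}(f;B).
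\end{equation}
This follows from the characterization of $B^{\sigma_x}_{q,q}$ by second differences \cite[Theorem 1.118]{Tri}, applied to $f$ and $\delta_sf$. If $\sigma_x=1$, one also uses $B^1_{q,q}\subset W^{1,q}$ for $q\le2$.

\section{Optimality of the Estimates}\label{sec:opt}

We first show that \eqref{condL} and \eqref{condG} are necessary.

\begin{lem}\label{lem:bumps}
If \eqref{condL} fails, there is a solution with $u_0=0$, $S\in L^1$ and $[u^{[\mu]}]_{(0,T)\times\cO}=\infty$. If \eqref{condG} fails, the same is true with $\R^d$ in place of $\cO$.
\end{lem}

\begin{proof}
Let $\Psi(z):=\exp(-1/(1-|z|^2))$ for $|z|<1$ and $\Psi:=0$ otherwise. Consider translates $v$ of $U\Psi(t/\ell_t,x/\ell)$, where $U\le1$ and $\ell_t=\ell^2U^{1-m}$. On a box of dimensions $\ell_t,\ell$ containing the support,
\[
\|\partial_tv\|_{L^1}+\|\Delta v^m\|_{L^1}\sim U\ell^d,\qquad[v^\mu]^q\sim U^{\mu q}\ell_t^{1-q\sigma_t}\ell^{d-q\sigma_x}.
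\]
Call $U\ell^d$ the cost of $v$. By (A1), a sum of such bumps in disjoint boxes with finite total cost is a solution.

For $\ell_t=U$, the ratio of $[v^\mu]^q$ to the cost is comparable to $U^{q(\mu-\sigma_t-m\sigma_x/2)}$. For $\ell_t=T/2$, it is comparable to $U^{\mu q-1-q\sigma_x(m-1)/2}$. Under the respective hypothesis, the ratio tends to infinity as $U\to0$. For each large $j$, take bumps with ratio at least $4^j$ and total cost comparable to $2^{-j}$. In the first case the cost of a bump is comparable to the volume of its box, so all boxes fit into $(0,T)\times\cO$. Superadditivity gives the claim.
\end{proof}

\subsection{The Barenblatt Solution with Growing Mass}
Let $\cB_c$ be the Barenblatt solution of mass $c$, see \cite{Vaz}. It is increasing in $c$. We may assume $0\in\cO$, and we set
\[
u(t,x):=\cB_{c(t)}(t,x),\qquad c(t):=\frac1{\log\log(e^eT/t)}.
\]
Then $\cL u=c'(t)\partial_c\cB_{c(t)}$ is non-negative with spatial integral $c'(t)$, and $\|u(t)\|_{L^1}\to0$ as $t\to0$. By (A1), $u$ solves \eqref{pme} with $u_0=0$ and $S\in L^1$.

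\begin{lem}\label{lem:BB}
If \eqref{condB} fails, then $[u^\mu]_{(0,T)\times\cO}=\infty$. Moreover, none of $|\partial_tu|$, $|D^2u^m|$ and $|\nabla u^{m/2}|^2$ belongs to $L^{1,r}$ for any $r<\infty$.
\end{lem}

\begin{proof}
Let $t_j:=2^{-j}T$ and $c_j:=c(t_j)\sim1/\log j$. Define $U_j,\ell_j$ by $U_j\ell_j^d=c_j$ and $\ell_j^2U_j^{1-m}=t_j$, so that $\ell_j\to0$. The functions $U_j^{-1}u(t_jt,\ell_jx)$ converge to $\cB_1$ uniformly on $[1,2]\times\R^d$, and smoothly inside the positivity set of $\cB_1$.

For large $R$, the seminorms of their $\mu$-th powers on $(1,2)\times B_R$ stay bounded away from zero. Indeed, the seminorm dominates the pairing with any test function $\phi_1(t)\phi_2(x)$ whose factors have enough vanishing moments. One such pairing with $\cB_1^\mu$ is non-zero, because the support of $\cB_1(t)$ grows strictly. Scaling back, we find for large $j$ and some $k\in\R$ that
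\[
[u^\mu]^q_{(t_j,2t_j)\times\cO}\gtrsim U_j^{\mu q}t_j^{1-q\sigma_t}\ell_j^{d-q\sigma_x}=c_j^k\,\ell_j^{\,dm+2-q(d\mu+(d(m-1)+2)\sigma_t+\sigma_x)}.
\]
If \eqref{condB} fails, the exponent of $\ell_j$ is non-positive and the sum over $j$ diverges.

Finally, the numbers $\lambda_j:=U_j/t_j$ grow geometrically. Each of the three functions is $\gtrsim\lambda_j$ on a set of measure $\gtrsim t_j\ell_j^d=c_j/\lambda_j$, and $\sum_jc_j^r=\infty$.
\end{proof}

\section{Porosity and Averaging for Bounded Forcing}\label{sec:bdd}

For $\lambda>0$, let $\cA(\lambda)$ be the class of non-negative $w\in L^1\cap L^\infty(\R^{1+d})$ that vanish for all sufficiently negative times and are solutions with a forcing $g=\cL w\in L^1(\R^{1+d})$ satisfying $|g|\le\lambda$. By (A4), such a function $w$ is continuous. In $\{w>0\}$ it has a continuous gradient, and $\partial_tw,D^2w\in L^p_{loc}$ for all $p<\infty$. We set
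\[
G:=|\nabla w^{m/2}|^2\ \text{ on }\{w>0\},\qquad G:=0\ \text{ on }\{w=0\}.
\]
With the kinetic function $f(z,v):=1_{0<v<w(z)}$, every $\phi\in C^1([0,\infty);\mathbb C)$ that is constant near $0$ satisfies
\begin{equation}\label{kin}
\partial_t\int\phi f\dd v-\Delta\int mv^{m-1}\phi f\dd v=\phi(w)g-\tfrac4m\phi'(w)wG=:R_\phi
\end{equation}
in the sense of distributions. For constant $\phi$ this is the equation, and for $\phi$ vanishing near $0$ it is the chain rule in $\{w>0\}$.

\begin{lem}\label{lem:local}
There are $N,c_2>0$ such that the following holds for all $w\in\cA(1)$, $z\in\R^{1+d}$ and $r>0$.
\begin{enumerate}
\item If $w\le r^2$ on $Q_r(z)$ and $w(z)>0$, then $G(z)\lesssim(r^2/w(z))^N$.
\item We have $\int_{Q_r(z)\cap\{r^2/4\le w\le r^2\}}G\lesssim r^D$.
\item If $w\in\cA(c_2)$, $w\le r^2$ on $Q_r(z)$, $w(z)\le r^2/8$ and $\sup_{Q_{r/2}(z)}w\ge r^2/4$, then
\[
|Q_r(z)\cap\{G\ge c_2,\ w\ge c_2r^2\}|\ge c_2r^D.
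\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{scale} we may take $z=0$ and $r=1$.

(i). Let $U:=w(0)$. By (A4), $|w-U|\le U/2$ on $(-\rho,\rho)\times B_\rho$, where $\rho=cU^{1/\alpha}<1$. Apply \eqref{scale} with this $U$ and $\ell=\rho U^{m/2}$. The rescaled function takes values in $[\frac12,\frac32]$ on $Q_1$, and its forcing is bounded by $\rho^2$. The second part of (A4) gives $\rho^2G(0)\lesssim1$.

(ii). Choose a non-decreasing $\phi$ with $\phi=-1$ near $0$, $\phi=0$ on $[2,\infty)$ and $\phi'>0$ on $[\frac14,1]$. Both $v$-integrals in \eqref{kin} are then bounded functions of $z$. It remains to test \eqref{kin} with a non-negative cut-off function equal to $1$ on $Q_1$.

(iii). Suppose that $w_n$ is a counterexample for $c_2=1/n$. By (A4), a subsequence converges locally uniformly in $Q_1$ to a non-constant continuous $w$ with $\cL w=0$. On compact subsets of $Q_1\cap\{w>0\}$, the gradients $\nabla w_n$ are bounded in $L^2$ by (ii), and they tend to zero in measure. Thus $\nabla w=0$ in $\{w>0\}$. By continuity, $w(t,\cdot)$ is constant on $B_1$ for each $t$. The equation then gives $\partial_tw=0$, a contradiction.
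\end{proof}

The next lemma spreads positivity without assuming an upper bound for $w$.

\begin{lem}\label{lem:pos}
There are $c_1\in(0,1)$ and $R_1\ge1$ with the following property. If $w\in\cA(c_1)$ and $w(z)\ge r^2$, then $w\ge c_1r^2$ on some ball $Q_{c_1r}(z')\subset Q_{R_1r}(z)$.
\end{lem}

\begin{proof}
We may take $z=0$ and $r=1$. Let $\gamma:=\min\{2,\frac m{m-1}\}$, and fix $\beta\ge1$ so large that
\begin{equation}\label{beta}
m(\gamma-1)\beta\psi^{\gamma/m}+2\gamma\psi^{\gamma-2}\big[(\gamma-1)(1-\psi)-d\psi\big]\ge\gamma(\gamma-1)\qquad\text{for all }\psi\in(0,1].
\end{equation}
This is possible because the second term alone suffices for small $\psi$.

\smallskip\noindent\textit{Step 1:} Choice of a point. Let $z_0$ maximize $(1-\varrho(\cdot,0))^{m\beta}w$ over $\overline{Q_1}$. Put $2\rho:=1-\varrho(z_0,0)$ and $U:=w(z_0)$. Then $U\ge(2\rho)^{-m\beta}\ge1$, and $w\le2^{m\beta}U$ on $Q_\rho(z_0)$. We apply (A4) after the rescaling \eqref{scale} with this $U$ and $\ell=\rho^m$, noting that $\ell^2U^{1-m}\le\rho^2$ and $\ell^2U^{-m}\le1$. This gives $c,\eps\in(0,1)$, depending only on $m$ and $d$, such that
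\[
w(t_0,\cdot)\ge U/2\ge\eps R_0^{-\beta}\quad\text{on }B_{R_0}(x_0),\qquad R_0:=c\rho^m.
\]

\smallskip\noindent\textit{Step 2:} A barrier. Define $R(t)$ and $A(t)$ by
\[
A=\eps R^{-\beta},\qquad RR'=m(\gamma-1)A^{m-1},\qquad R(t_0)=R_0.
\]
Then $R^{2+\beta(m-1)}$ is affine in $t$, with a positive slope depending only on $m$ and $d$. Hence $R$ reaches $1$ and $2$ at times $t_1<t_2$ with $t_2-t_0\lesssim1\lesssim t_2-t_1$. On $[t_0,t_2]$, let $\psi:=1-|x-x_0|^2/R^2$ and $v:=A\psi_+^{\gamma/m}$. Since $\gamma>1$, both $\partial_tv$ and $\Delta v^m$ are integrable functions. Where $\psi>0$,
\[
\frac{R^2}{A^m}\cL v=-m(\gamma-1)\beta\psi^{\gamma/m}+2\gamma(\gamma-1)(1-\psi)\big(\psi^{\gamma/m-1}-2\psi^{\gamma-2}\big)+2d\gamma\psi^{\gamma-1}.
\]
The choice of $\gamma$ gives $\psi^{\gamma/m-1}\le\psi^{\gamma-2}$. By \eqref{beta}, it follows that $\cL v\le-\gamma(\gamma-1)\eps^m2^{-m\beta-2}\le-c_1\le g$ on $\{\psi>0\}$, provided $c_1$ is small.

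\smallskip\noindent\textit{Step 3:} Comparison. We have $v(t_0)\le w(t_0)$, and both $(v-w)_+$ and $(v^m-w^m)_+$ vanish outside $\{\psi>0\}$. Apply (A3) with cut-off functions that equal $1$ near $\{\psi\ge0\}$ and decrease to the indicator of this set. We obtain $v\le w$. Thus $w\gtrsim1$ on $(t_1,t_2)\times B_{1/2}(x_0)$, and the claim follows after decreasing $c_1$.
\end{proof}

We can now prove the reverse H\"older inequality.

\begin{lem}\label{lem:rev}
There are $p_0>1$, $K_0\ge1$, $C_0\ge1$ and $c_0\in(0,1)$, depending only on $m$ and $d$, such that for all $\lambda>0$, $\eta\ge0$ and $w\in\cA(\lambda)$,
\begin{equation}\label{rev}
\int_{\{G>K_0\lambda,\ w>\eta\}}G^{p_0}\le C_0\lambda^{p_0}\,|\{G>c_0\lambda,\ w>c_0\eta\}|.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{scale} with $U=1$, we may assume $\lambda=\min\{c_1,c_2\}$. Let $Z:=\{G>K_0\lambda,\ w>\eta\}$, and for $z\in Z$ let
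\[
r(z):=\min\{r>0:\ w\le r^2\text{ on }Q_r(z)\}.
\]
The minimum exists because $w$ is bounded and $w(z)>0$, and it is lower semicontinuous in $z$. By definition,
\begin{equation}\label{stop}
\sup_{Q_\rho(z)}w>\rho^2\qquad\text{for }0<\rho<r(z).
\end{equation}
By Lemma \ref{lem:local}(i), we can fix $K_0$ so large that $w(z)\le r(z)^2/8$ on $Z$.

\smallskip\noindent\textit{Step 1:} Covering. For $j\in\Z$, let $Z_j:=\{z\in Z:2^j<r(z)\le2^{j+1}\}$, and let $(z_{ji})_i$ be a maximal $2^{j+2}$-separated subset of $Z_j$. The balls $Q_{2^{j+2}}(z_{ji})$ cover $Z_j$. For fixed $j$, the balls $Q_{r(z_{ji})}(z_{ji})$ are disjoint. By \eqref{stop} and Lemma \ref{lem:local}(iii), each of them contains a set of measure at least $c_22^{jD}$ on which
\[
G\ge c_2,\qquad w>c_2\eta,\qquad c_24^j\le w\le4^{j+1}.
\]
The last property shows that these sets have bounded overlap as $j$ varies. Hence
\[
\sum_{j,i}2^{jD}\lesssim|\{G\ge c_2,\ w>c_2\eta\}|,
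\]
and it suffices to prove $\int_{Z_j\cap Q_{2^{j+2}}(z_{ji})}G^{p_0}\lesssim2^{jD}$. By scaling we take $j=0$ and $z_{ji}=0$. We split $Z_0\cap Q_4$ into the sets
\[
Y_k:=Z_0\cap Q_4\cap\{4^{-k-1}<w\le4^{-k}\},\qquad k\ge0.
\]

\smallskip\noindent\textit{Step 2:} Porosity. Let $R:=R_1+1$ and $c_1^{-1/2}2^{-k}<\rho\le1$. By \eqref{stop} and Lemma \ref{lem:pos}, for each $z\in Y_k$ the ball $Q_{R\rho}(z)$ contains a ball of radius $c_1\rho$ on which $w\ge c_1\rho^2>4^{-k}$. This smaller ball, which we call a hole, does not meet $Y_k$.

Let $V(\rho)$ be the measure of the $\rho$-neighbourhood of $Y_k$. Take a maximal $2R\rho$-separated subset of $Y_k$, with $J$ points. Then $V(R\rho)\le J|Q_{3R\rho}|$, and the $J$ corresponding holes are disjoint. The concentric balls of radius $c_1\rho/2$ lie in the $R\rho$-neighbourhood of $Y_k$ and miss its $c_1\rho/2$-neighbourhood. Therefore
\[
V(c_1\rho/2)\le\Big(1-\big(\tfrac{c_1}{6R}\big)^D\Big)V(R\rho).
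\]
Iterating from $V(R)\lesssim1$, we obtain $V(2^{-k})\lesssim2^{-\alpha_1k}$ for some $\alpha_1=\alpha_1(m,d)>0$.

\smallskip\noindent\textit{Step 3:} Conclusion. By Step 2, $Y_k$ is covered by $\lesssim2^{kD-\alpha_1k}$ balls of radius $2^{-k}$. Lemma \ref{lem:local}(ii) gives $\int_{Y_k}G\lesssim2^{-\alpha_1k}$, and Lemma \ref{lem:local}(i) gives $G\lesssim4^{kN}$ on $Y_k$. Thus $\sum_k\int_{Y_k}G^{p_0}\lesssim1$ for $p_0:=1+\alpha_1/(4N)$.
\end{proof}

The following averaging lemma controls the derivatives of top order.

\begin{lem}\label{lem:av}
Let $w\in\cA(\lambda)$, $1<p<\infty$ and $G\in L^p$. Then the distributional derivatives of $w$ satisfy
\[
\|\partial_tw\|_{L^p}+\|D^2w^m\|_{L^p}+\|\nabla w^{m/2}\|_{L^{2p}}^2\lesssim\|g\|_{L^p}+\|G\|_{L^p}.
\]
\end{lem}

\begin{proof}
The bound for $\nabla w^{m/2}$ follows by letting $\eps\to0$ in $(w^{m/2}-\eps)_+$. Fix $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\Z}\chi(2^{-j}v)=1$ for $v>0$, and put
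\[
w_j:=\int\chi(2^{-j}v)f\dd v,\qquad W_j:=\int mv^{m-1}\chi(2^{-j}v)f\dd v.
\]
Then $w=\sum w_j$ and $w^m=\sum W_j$, and the derivatives of $w_j$ and $W_j$ are supported in $\{2^{j-1}\le w\le2^{j+1}\}$. By bounded overlap and scaling, it suffices to prove
\begin{equation}\label{av0}
\|\partial_tw_0\|_{L^p}+\|D^2W_0\|_{L^p}\lesssim\|(|g|+G)1_{\{1/4<w<4\}}\|_{L^p}.
\end{equation}

For $\phi\in C^1_c((\frac14,4))$, the two $v$-integrals in \eqref{kin} and $R_\phi$ are integrable in $z$, since $\{w>\frac14\}$ has finite measure. Taking Fourier transforms in $z$, we get for every $(\tau,\xi)$
\begin{equation}\label{kinF}
\int\phi(v)\big(i\tau+mv^{m-1}|\xi|^2\big)\hat f(\tau,\xi,v)\dd v=\widehat{R_\phi}(\tau,\xi).
\end{equation}
Let $\tilde\chi\in C_c^\infty((\frac14,4))$ equal $1$ on $[\frac12,2]$, and set $\phi_n(v):=\tilde\chi(v)e^{inv}$. For $(\tau,\xi)\ne0$, expansion in a Fourier series in $v\in(0,2\pi)$ gives
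\[
\frac{i\tau\,\chi(v)}{i\tau+mv^{m-1}|\xi|^2}=\sum_{n\in\Z}\mathfrak m_n(\tau,\xi)\phi_n(v),
\]
with convergence in $C^1$. The left-hand side is smooth in $(v,\tau,\xi)$ for $(\tau,\xi)\neq0$ and invariant under $(\tau,\xi)\mapsto(r^2\tau,r\xi)$. By integration by parts in $v$ and the Marcinkiewicz multiplier theorem, $\mathfrak m_n$ is an $L^p$-multiplier of norm $\lesssim(1+|n|)^{-3}$. Using the left-hand side as $\phi$ in \eqref{kinF}, we obtain
\[
\partial_tw_0=\sum_n\mathfrak m_n(D)R_{\phi_n},\qquad|R_{\phi_n}|\lesssim(1+|n|)(|g|+G)1_{\{1/4<w<4\}}.
\]
This proves the first bound in \eqref{av0}. For the second, replace $i\tau$ in the numerator by $mv^{m-1}\xi_k\xi_l$.
\end{proof}

\section{Application to Integrable Data}\label{sec:app}

We start with the decomposition. Let either $\vp\equiv1$, or $\vp\in C_c^\infty(\R^d)$ with $0\le\vp\le1$. Set
\[
M_\vp:=\int|u_0|\vp\dd x+\int_0^T\!\!\int\big(|S|\vp+|u|^m|\Delta\vp|\big)\dd x\dd t,\qquad E_\vp:=\R^{1+d}\setminus\big((0,T)\times\{\vp<1\}\big).
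\]
For $\vp\equiv1$ we have $M_\vp=M$ and $E_\vp=\R^{1+d}$. The localized version is needed only for Theorem \ref{thm:range}(i).

\begin{lem}\label{lem:trunc}
For every $\lambda>0$ there is $w_\lambda\in\cA(\lambda)$, vanishing for $t\le0$, such that
\[
\|\cL w_\lambda\|_{L^1}\le2M_\vp,\qquad|E_\vp\cap\{w_\lambda\ne u_+\}|\le\frac{2M_\vp}\lambda,\qquad\|w_\lambda\|_{L^1(\R^{1+d})}\le3TM_\vp.
\]
\end{lem}

\begin{proof}
Let $\sgn_\eps(y):=\max\{-1,\min\{1,y/\eps\}\}$. By the $L^1$-contraction property and Picard iteration, there is a solution $w^\eps$ on $[0,\infty)$ of
\[
\cL w^\eps=g^\eps:=\lambda1_{E_\vp}\sgn_\eps(u_+-w^\eps),\qquad w^\eps(0)=0.
\]
We extend it by zero to $t<0$. Since $g^\eps\ge0$ on $\{w^\eps\le0\}$, (A3) for the pair $(0,w^\eps)$ gives $w^\eps\ge0$. Then $g^\eps\le\lambda1_{(0,T)}$, and (A1) gives $w^\eps\le\lambda T$.

Next we apply (A3) to the pair $(u,w^\eps)$ on $[0,T]$ with the weight $\vp$. On $\{u=w^\eps\}$ we have $g^\eps=0$. Moreover, $g^\eps1_{\{u>w^\eps\}}=g^\eps_+$, and $\vp=1$ wherever this function is non-zero. As $(u^{[m]}-(w^\eps)^m)_+\le|u|^m$, we obtain
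\[
\|g^\eps_+\|_{L^1}\le M_\vp.
\]
For the pair $(w^\eps,0)$, (A3) gives $0\le\|w^\eps(t)\|_{L^1}\le\int_0^t\int g^\eps$. Therefore $\|w^\eps(t)\|_{L^1}\le M_\vp$ and $\|g^\eps\|_{L^1}\le2M_\vp$.

By (A4), along a sequence $\eps\to0$ we have $w^\eps\to w_\lambda$ locally uniformly and $g^\eps\to g$ weakly-$*$ in $L^\infty$. The limits inherit the bounds above, and by (A1) $w_\lambda$ is the solution with forcing $g$. At a point of $E_\vp$ where $w_\lambda\ne u_+$, we have $|g^\eps|=\lambda$ for small $\eps$. Fatou's lemma thus gives the second estimate. For the third, the times in $(0,T)$ contribute at most $TM_\vp$. For $t>T$, the function $w_\lambda\le\lambda T$ is non-zero only on a set of measure at most $2M_\vp/\lambda$.
\end{proof}

\begin{cor}\label{cor:Lp}
For $\vp\equiv1$, the functions of Lemma \ref{lem:trunc} satisfy
\[
\int\big(|\partial_tw_\lambda|+|D^2w_\lambda^m|+|\nabla w_\lambda^{m/2}|^2\big)^{p_0}\dd z\le C(m,d)\,\lambda^{p_0-1}M.
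\]
\end{cor}

\begin{proof}
Let $G_\lambda$ be the function $G$ associated with $w_\lambda$. Gradients agree almost everywhere on coincidence sets. Hence, for $\lambda'\le\lambda$,
\begin{equation}\label{coinc}
|\{(w_\lambda,G_\lambda)\ne(w_{\lambda'},G_{\lambda'})\}|\le4M/\lambda'.
\end{equation}
Set $b(\lambda,\eta):=|\{G_\lambda>c_0\lambda,\ w_\lambda>\eta\}|$. Since $p_0>1$, we can fix $K\ge K_0/c_0$ with $C_0(c_0K)^{-p_0}\le1/(2K)$. We use \eqref{coinc} with $\lambda'=\lambda/K$, and then Chebyshev's inequality and \eqref{rev} for $w_{\lambda/K}$. This gives
\[
b(\lambda,\eta)\le\frac{4KM}\lambda+|\{G_{\lambda/K}>c_0\lambda,\ w_{\lambda/K}>\eta\}|\le\frac{4KM}\lambda+\frac1{2K}\,b(\lambda/K,c_0\eta).
\]
For $\eta>0$ and any $\lambda$ we also have $b(\lambda,\eta)\le3TM/\eta$. After $n$ iterations,
\[
b(\lambda,\eta)\le\frac{8KM}\lambda+(2Kc_0)^{-n}\,\frac{3TM}\eta.
\]
Letting $n\to\infty$ and then $\eta\to0$, we find $b(\lambda,0)\le8KM/\lambda$ for all $\lambda>0$.

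Together with \eqref{coinc}, this yields $|\{G_\lambda>c_0\lambda'\}|\lesssim M/\lambda'$ for all $\lambda'\le\lambda$. Hence the integral of $G_\lambda^{p_0}$ over $\{G_\lambda\le K_0\lambda\}$ is $\lesssim\lambda^{p_0-1}M$. By \eqref{rev}, the same bound holds on $\{G_\lambda>K_0\lambda\}$. Since $\int|\cL w_\lambda|^{p_0}\le2\lambda^{p_0-1}M$, Lemma \ref{lem:av} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
For $\lambda>0$, let $w^\pm$ be the functions that Lemma \ref{lem:trunc} associates with $\pm u$ and $\vp\equiv1$. Define
\begin{align*}
\Gamma&:=\sum_\pm\Big(\cM_t|\partial_tw^\pm|+\cM_x|D^2(w^\pm)^m|+\big(\cM_x|\nabla(w^\pm)^{m/2}|\big)^2\Big),\\
E_\lambda&:=\{u_+\ne w^+\}\cup\{u_-\ne w^-\}\cup\{\Gamma>\lambda\}.
\end{align*}
Corollary \ref{cor:Lp} and the maximal theorem in $L^{p_0}$ and $L^{2p_0}$ give $|E_\lambda|\lesssim M/\lambda$. Outside $E_\lambda$ we have $u^{[\mu]}=(w^+)^\mu-(w^-)^\mu$ for every $\mu>0$.

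(i). Almost everywhere outside $E_\lambda$, the approximate derivatives of $u$, $u^{[m]}$ and $u^{[m/2]}$ in \eqref{weak} exist and agree with the weak derivatives of these differences. Thus $|\partial_tu|+|D^2u^{[m]}|+|\nabla u^{[m/2]}|^2\lesssim\lambda$ there, which proves \eqref{weak}.

(ii). Outside a null set, a Sobolev function $v$ satisfies, see \cite{BH},
\[
|v(x+h)-v(x)|\lesssim|h|\sum_{j=0}^1\cM|\nabla v|(x+jh),\qquad|\delta_h^2v(x)|\lesssim|h|^2\sum_{j=-1}^1\cM|D^2v|(x+jh).
\]
We add a null set to $E_\lambda$. Then the left-hand sides of \eqref{H1}--\eqref{H3} are at most $C\lambda|s|$, $C\lambda|h|^2$ and $C\lambda|h|^2$, whenever the points involved lie outside $E_\lambda$. It remains to set
\[
H(z):=C\inf\{2^n:\ n\in\Z,\ z\notin E_{2^k}\text{ for all }k\ge n\}
\]
and to note that $|\{H>C2^n\}|\le\sum_{k\ge n}|E_{2^k}|\lesssim2^{-n}M$.
\end{proof}

The remaining results are deduced from \eqref{H1}--\eqref{H3}. Given $\mu>0$, $q\ge1$ and $\sigma_t,\sigma_x\ge0$, set
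\[
\theta:=q\Big(\sigma_t+\frac{\sigma_x}2\Big),\qquad\omega:=q\Big(\mu-\sigma_t-\frac m2\sigma_x\Big).
\]
The conditions \eqref{condB}, \eqref{condL} and \eqref{condG} then read, respectively,
\begin{equation}\label{conds}
\omega<\Big(m+\frac2d\Big)(1-\theta),\qquad\omega\ge0,\qquad\omega\ge1-\theta.
\end{equation}
Below, $a,b\in2^\Z$ are the scales of $s$ and $h$, and the convention of Section \ref{sec:prelim} applies to them as well.

\begin{lem}\label{lem:diff}
Let $\theta<1$. There is $F\ge0$ with $\|F\|_{L^{1,\infty}}\lesssim M$ and the following property. Suppose that $0\le\phi_{a,b}(z,s,h)\le\Phi(z')$ whenever $|s|<a$, $|h|<b$ and $z'\in X(z,s,h)$. Then
\[
\sum_{a,b}a^{-q\sigma_t}b^{-q\sigma_x}\fint_{|s|<a}\fint_{|h|<b}\int|\delta u^{[\mu]}|^q\phi_{a,b}\dd z\dd h\dd s\lesssim\int_{\{u\ne0\}}|u|^\omega F^\theta\Phi\dd z.
\]
\end{lem}

\begin{proof}
\textit{Step 1:} A pointwise bound. With $\Lambda:=\max_XH$, we claim that
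\begin{equation}\label{ptw}
|\delta u^{[\mu]}(z)|\lesssim\sum_{z'\in X,\ u(z')\ne0}|u(z')|^\mu\min\Big\{1,\frac{\Lambda|s|}{|u(z')|},\frac{\Lambda|h|^2}{|u(z')|^m}\Big\}.
\end{equation}
Let $U:=\max_X|u|>0$, and let $c>0$ be small.

Suppose $\delta=\delta_s$. The claim is trivial if $\Lambda|s|\ge cU$. Otherwise, by \eqref{H1}, both values of $u$ have the same sign and are of size $U$, and the mean value theorem applies.

Suppose $\delta=\delta_h^2$. The claim is trivial if $\Lambda|h|^2\ge cU^m$. Otherwise, by \eqref{H2}, the three values of $W:=u^{[m]}$ have the same sign, are of size $U^m$, and differ by $\lesssim U^{m/2}\Lambda^{1/2}|h|$. Taylor's formula for $W\mapsto W^{[\mu/m]}$ and \eqref{H3} then give $|\delta_h^2u^{[\mu]}|\lesssim U^{\mu-m}\Lambda|h|^2$.

Suppose $\delta=\delta_s\delta_h^2$. If $\Lambda|s|\ge cU$, the second entry of every minimum in \eqref{ptw} is at least $c$, and we use the spatial bound at the two times. If $\Lambda|h|^2\ge cU^m$, we use the temporal bound at the three positions. In the remaining case all six values of $u$ are of size $U$, and we use both bounds.

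\smallskip\noindent\textit{Step 2:} Summation. Fix $\vartheta\in(\theta,1)$, and let $F:=(\cM_t\cM_xH^\vartheta)^{1/\vartheta}$. Since $1/\vartheta>1$, we have $\|F\|_{L^{1,\infty}}\lesssim M$. In each term of \eqref{ptw} we take $z'$ as the variable of integration. The points of $X$ have the form $z'+(is,jh)$ with $|i|\le1$ and $|j|\le2$. Hence the average of $\Lambda^\vartheta$ over $|s|<a$ and $|h|<b$ is $\lesssim F(z')^\vartheta$. As $\vartheta\le q$, the sum to be estimated is bounded by a multiple of
\[
\int_{\{u\ne0\}}\Phi\,|u|^{\mu q}\sum_{a,b}a^{-q\sigma_t}b^{-q\sigma_x}\min\Big\{1,\frac{aF}{|u|},\frac{b^2F}{|u|^m}\Big\}^\vartheta\dd z.
\]
Write $\vartheta=\vartheta_1+\vartheta_2$ with $\vartheta_1>q\sigma_t$ and $\vartheta_2>q\sigma_x/2$. We have $\min\{1,y_1,y_2\}^\vartheta\le\min\{1,y_1\}^{\vartheta_1}\min\{1,y_2\}^{\vartheta_2}$. The resulting geometric series in $a$ and $b$ are bounded by multiples of $(F/|u|)^{q\sigma_t}$ and $(F/|u|^m)^{q\sigma_x/2}$, which proves the lemma.
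\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
For $q=1$ and $\sigma=(\kappa_t,\kappa_x)$ we have $\theta=1/p$ and $\omega=0$. By (A2), $u^{[\mu]}\in L^p(\R^{1+d})$. Thus $u^{[\mu]}=\sum_{a,b}P_{a,b}u^{[\mu]}$ in $L^p$, where the Littlewood--Paley projections $P_{a,b}$ localize to $|\tau|\sim1/a$ and $|\xi|\sim1/b$. If $\kappa_t=0$, they act only in $x$.

The operator $A_{a,b}:=\fint_{|s|<a}\fint_{|h|<b}\delta$ is a Fourier multiplier. Its symbol is a smooth function of $(a\tau,b\xi)$ that has no zeros for $\tau\ne0$, $\xi\neq0$. Therefore
\[
|D_t|^{\kappa_t}|D_x|^{\kappa_x}P_{a,b}u^{[\mu]}=a^{-\kappa_t}b^{-\kappa_x}\,\Theta_{a,b}*A_{a,b}u^{[\mu]},
\]
where $\Theta_{a,b}$ is the $L^1$-normalized dilate of a fixed Schwartz function. Let $E$ be a set of finite measure. The weights $\phi_{a,b}:=|\Theta_{a,b}(-\,\cdot)|*1_E$ satisfy the hypothesis of Lemma \ref{lem:diff} with $\Phi=C\cM_t\cM_x1_E$. By H\"older's inequality in Lorentz spaces,
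\[
\int_E\sum_{a,b}\big||D_t|^{\kappa_t}|D_x|^{\kappa_x}P_{a,b}u^{[\mu]}\big|\lesssim\|F^{1/p}\|_{L^{p,\infty}}\|\cM_t\cM_x1_E\|_{L^{p',1}}\lesssim M^{1/p}|E|^{1-1/p}.
\]
Since $E$ is arbitrary, this is the asserted bound in $L^{p,\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The conditions are necessary by Lemmas \ref{lem:bumps} and \ref{lem:BB}. For sufficiency, note from \eqref{conds} that either pair of conditions implies $\theta<1$ and $\omega\ge0$. The conditions persist when $\sigma_t$ or $\sigma_x$ is replaced by $0$. By \eqref{norm}, it is therefore enough to estimate $N_\sigma(u^{[\mu]};B)$.

\smallskip\noindent\textit{Step 1:} Proof of (ii). Let $B$ be a ball. We apply Lemma \ref{lem:diff} with $\phi_{a,b}=1_{\{X\subset(0,T)\times B\}}$ and $\Phi=1_{(0,T)\times B}$, which gives
\[
N_\sigma(u^{[\mu]};B)\lesssim\int_{(0,T)\times B}|u|^\omega F^\theta.
\]
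If $\omega=0$, this is $\lesssim M^\theta$ by \eqref{kolm}. If $\omega>0$, then \eqref{kolm} and (A2) bound it by a multiple of
\[
M^\theta\int_0^\infty k^{\omega-1}\min\{1,M^{1+2/d}k^{-m-2/d}\}^{1-\theta}\dd k\lesssim(1+M)^{\theta+\omega}.
\]
The integral converges by the first condition in \eqref{conds}. Since $\theta+\omega\le\mu q$, part (ii) follows.

\smallskip\noindent\textit{Step 2:} Localization of the data. Let $\vp$ be a cut-off function with $\vp=1$ on $B$. The functions that Lemma \ref{lem:trunc} associates with $\pm u$ and $\lambda=2^j$ solve \eqref{pme} with data of size at most $2M_\vp$. They converge to $u_\pm$ almost everywhere in $(0,T)\times B$ as $j\to\infty$. Applying Step 1 and (A2) to them, we obtain from Fatou's lemma
\begin{equation}\label{loc}
N_\sigma(u^{[\mu]};B)\lesssim(1+M_\vp)^{\mu q},\qquad|\{|u|>k\}\cap((0,T)\times B)|\lesssim M_\vp^{1+2/d}k^{-m-2/d}.
\end{equation}

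\smallskip\noindent\textit{Step 3:} Intrinsic balls. By scaling we may assume $T=1$. Let $n:=d+\frac2{m-1}$, and let $\nu$ be the measure on $\R^d$ with density $|u_0|+\int_0^1(|S|+|u|)\dd t$. Then $\nu(\R^d)\le2M$. The function
\[
u^{y,R}(t,x):=R^{-2/(m-1)}u(t,y+Rx)
\]
is again a solution, and its measure $\nu$ assigns the mass $R^{-n}\nu(B_R(y))$ to $B_1$. For a small $\eps\in(0,1)$, let
\[
R(y):=\sup\{R\ge0:\ \nu(B_R(y))\ge\eps R^n\}\le(2M/\eps)^{1/n}.
\]
Since $n>d$, Lebesgue's differentiation theorem shows that $u$ vanishes almost everywhere on $(0,1)\times\{R(\cdot)=0\}$.

Let $R(y)>0$. We claim that
\[
Y(R):=\int_0^1\!\!\int_{B_1}|u^{y,R}|^m\le1\qquad\text{for all }R\ge R(y).
\]
This holds for large $R$, because $u\in L^m$ by (A2). Suppose that $R\ge R(y)$ and $Y(2R)\le1$. Then $u^{y,R}$ satisfies $M_\vp\lesssim1$ for a fixed cut-off function $\vp$ between $B_1$ and $B_2$. By \eqref{loc} and the definition of $R(y)$,
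\[
Y(R)\le m\int_0^\infty k^{m-1}\min\{\eps k^{-1},Ck^{-m-2/d}\}\dd k\le1,
\]
if $\eps$ is small depending on $m$ and $d$. The claim follows by downward induction.

In particular, $u^{y,R(y)}$ satisfies $M_\vp\lesssim1$ for a fixed cut-off function between $B_7$ and $B_8$. Scaling back \eqref{loc}, we obtain for $\sigma'_x\in\{0,\sigma_x\}$
\begin{equation}\label{ball}
N_{(\sigma_t,\sigma_x')}\big(u^{[\mu]};B_{7R(y)}(y)\big)\lesssim R(y)^{d+\frac{2\mu q}{m-1}-q\sigma_x'}.
\end{equation}

\smallskip\noindent\textit{Step 4:} Proof of (i). By Vitali's lemma there are disjoint balls $B_i=B_{R_i}(y_i)$, with $R_i=R(y_i)$, such that the balls $5B_i$ cover $\{R(\cdot)>0\}$. As $\nu(B_i)=\eps R_i^n$, we have $\sum_iR_i^n\lesssim M$.

Let $\sigma_x>0$. If one of the points $x$, $x\pm h$ lies in a ball $5B_i$ with $R_i\ge|h|$, then all three lie in $7B_i$. Otherwise we estimate the three terms of $\delta_h^2$ separately. Each non-zero term is then located in a ball $5B_i$ with $R_i<|h|$, and $\int_{|h|>R_i}|h|^{-d-q\sigma_x}\dd h\sim R_i^{-q\sigma_x}$. Together with \eqref{ball}, this gives
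\begin{align*}
N_\sigma(u^{[\mu]};\R^d)&\lesssim\sum_i\Big(N_\sigma(u^{[\mu]};7B_i)+R_i^{-q\sigma_x}N_{(\sigma_t,0)}(u^{[\mu]};7B_i)\Big)\lesssim\sum_iR_i^{n+\kappa},\\
\kappa&:=\frac{2(\mu q-1)}{m-1}-q\sigma_x.
\end{align*}
For $\sigma_x=0$ the same bound follows directly from the covering. By \eqref{condG} we have $0\le\kappa\le n(\mu q-1)$. Since $R_i^n\lesssim M$, the last sum is $\lesssim M(1+M)^{\mu q-1}$, which completes the proof.
\end{proof}

\appendix
\section{Entropy Solutions}\label{app}

By a solution we mean an entropy solution with integrable initial value and forcing, as in \cite{ChP,Ges,GST}. We use the following classical facts.

\smallskip\noindent\textbf{(A1)} \emph{Well-posedness} \cite{ChP,Ges,Vaz}. For integrable data there is a unique solution $u\in C([0,T];L^1)$. It depends contractively on the data in $L^1$ and coincides with the mild solution of semigroup theory. In particular, every $u$ such that $u$, $u^{[m]}$, $\partial_tu$ and $\Delta u^{[m]}$ are integrable is a solution. If $u_0=0$ and $S$ is also bounded, then $u$ is a bounded weak solution with $\nabla u^{[m]}\in L^2$ and $u(t)\le\int_0^t\|S_+\|_{L^\infty}$. In this case it is the only bounded distributional solution in $L^\infty_tL^1_x$, see \cite{BrC}.

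\smallskip\noindent\textbf{(A2)} \emph{Size estimates.} We have $\|u(t)\|_{L^1}\le M$, and
\[
|\{|u|>k\}|\le C(m,d)\,M^{1+2/d}k^{-m-2/d}\qquad\text{for all }k>0.
\]
To see the second bound, we may assume by approximation that the data are bounded. Let $v:=\min\{(|u|-\frac k2)_+,\frac k2\}$. Testing \eqref{pme} with $v\sgn u$ gives $k^{m-1}\iint|\nabla v|^2\lesssim kM$. Since $|\{v(t)>0\}|\le2M/k$, the Faber--Krahn inequality yields $\iint v^2\lesssim(M/k)^{2/d}k^{2-m}M$, as required.

\smallskip\noindent\textbf{(A3)} \emph{Kato's inequality} \cite{Car,AM}. Let $u,v$ be solutions on $[t_0,t_1]$ with forcings $f,g$. Let $\vp\equiv1$ or $0\le\vp\in C_c^\infty([t_0,t_1]\times\R^d)$. Then
\begin{align*}
\int(u-v)_+\vp\dd x\,\Big|_{t_0}^{t_1}&\le\int_{t_0}^{t_1}\!\!\int\Big((u-v)_+\partial_t\vp+(u^{[m]}-v^{[m]})_+\Delta\vp\Big)\dd x\dd t\\
&\quad+\int_{t_0}^{t_1}\!\!\int\Big((f-g)1_{\{u>v\}}+(f-g)_+1_{\{u=v\}}\Big)\vp\dd x\dd t.
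\end{align*}
The inequality extends from bounded to integrable data by approximation. Indeed, (A2) gives the convergence of $u^{[m]}$ and $v^{[m]}$ in $L^1$, and the last term is upper semicontinuous under $L^1$-convergence.

\smallskip\noindent\textbf{(A4)} \emph{Interior regularity.} Let $w$ be a weak solution in $Q_1$ with $0\le w\le K$ and $|\cL w|\le K$, and let $Q'\subset Q_1$ be compact. There is $\alpha=\alpha(m,d)\in(0,1)$ such that $\|w\|_{C^\alpha(Q')}\le C(m,d,K,Q')$, see \cite{DF,PV,AMU}. If moreover $w\ge1/K$, the equation is uniformly parabolic with H\"older continuous coefficient. Linear theory \cite{Lie} then shows that $\nabla w$ is continuous, that $|\nabla w|\le C(m,d,K,Q')$ on $Q'$, and that $\partial_tw,D^2w\in L^p_{loc}$ for all $p<\infty$.

\begin{thebibliography}{99}
\bibitem{APR} L. Ambrosio, A. C. Ponce, R. Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. 36 (2020).
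\bibitem{AM} B. Andreianov, M. Maliki, \emph{A note on uniqueness of entropy solutions to degenerate parabolic equations in $\R^N$}, NoDEA 17 (2010).
\bibitem{AMU} D. J. Ara\'ujo, A. F. Maia, J. M. Urbano, \emph{Sharp regularity for the inhomogeneous porous medium equation}, J. Anal. Math. 140 (2020).
\bibitem{AB} D. G. Aronson, Ph. B\'enilan, \emph{R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$}, C. R. Acad. Sci. Paris 288 (1979).
\bibitem{BeC} Ph. B\'enilan, M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
\bibitem{BDKS} V. B\"ogelein, F. Duzaar, R. Korte, C. Scheven, \emph{The higher integrability of weak solutions of porous medium systems}, Adv. Nonlinear Anal. 8 (2019).
\bibitem{BH} B. Bojarski, P. Haj\l asz, \emph{Pointwise inequalities for Sobolev functions and some applications}, Studia Math. 106 (1993).
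\bibitem{BrC} H. Brezis, M. G. Crandall, \emph{Uniqueness of solutions of the initial-value problem for $u_t-\Delta\vp(u)=0$}, J. Math. Pures Appl. 58 (1979).
\bibitem{BS} H. Brezis, W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973).
\bibitem{BSD} \emph{The Br\'ezis--Strauss decomposition and its applications}, preprint, arXiv:2612.06870.
\bibitem{BGW} S. Bruno, B. Gess, H. Weber, \emph{Optimal regularity in time and space for stochastic porous medium equations}, Ann. Probab. 50 (2022).
\bibitem{Car} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. 147 (1999).
\bibitem{ChP} G.-Q. Chen, B. Perthame, \emph{Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).
\bibitem{DKM} C. De Filippis, T. Kuusi, G. Mingione, \emph{Nonlinear Calder\'on--Zygmund theorems}, preprint, arXiv:2612.00590.
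\bibitem{DF} E. DiBenedetto, A. Friedman, \emph{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. 357 (1985).
\bibitem{Ebm} C. Ebmeyer, \emph{Regularity in Sobolev spaces for the fast diffusion and the porous medium equation}, J. Math. Anal. Appl. 307 (2005).
\bibitem{Ges} B. Gess, \emph{Optimal regularity for the porous medium equation}, J. Eur. Math. Soc. 23 (2021), 425--465.
\bibitem{GS} B. Gess, J. Sauer, \emph{Optimal regularity in time and space for nonlocal porous medium type equations}, arXiv:2311.06225.
\bibitem{GST} B. Gess, J. Sauer, E. Tadmor, \emph{Optimal regularity in time and space for the porous medium equation}, Anal. PDE 13 (2020), 2441--2480.
\bibitem{GiS} U. Gianazza, S. Schwarzacher, \emph{Self-improving property of degenerate parabolic equations of porous medium-type}, Amer. J. Math. 141 (2019).
\bibitem{KS} N. V. Krylov, M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).
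\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{Mir} P. Mironescu, \emph{Superposition with subunitary powers in Sobolev spaces}, C. R. Math. Acad. Sci. Paris 353 (2015).
\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, preprint, arXiv:2608.18068.
\bibitem{PV} M. M. Porzio, V. Vespri, \emph{H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations}, J. Differential Equations 103 (1993).
\bibitem{TT} E. Tadmor, T. Tao, \emph{Velocity averaging, kinetic formulations, and regularizing effects in quasi-linear PDEs}, Comm. Pure Appl. Math. 60 (2007).
\bibitem{Tri} H. Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser, 2006.
\bibitem{Vaz} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford Univ. Press, 2007.
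\end{thebibliography}

\end{document}
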